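\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Bn}{{\mathbb B^n}}
\newcommand{\Sn}{{\mathbb S^{n-1}}}
\newcommand{\Bd}{{\mathbb B^2}}
\newcommand{\Su}{{\mathbb S^1}}
\newcommand{\D}{\mathfrak D}
\newcommand{\de}{\partial}
\newcommand{\inv}{\mathscr I}
\newcommand{\fp}{\operatorname{f.p.}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Nearly constant curvatures on balls: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, the same in every dimension, of the existence theorem of Battaglia, Cruz-Bl\'azquez and Pistoia for conformal metrics on the ball with nearly constant negative interior curvature and positive boundary curvature. Their restriction on the constants in dimension two is removed. In its higher-order cases their index criterion needs a correction: we prove the corrected criterion, and show by an example on the disk that the original one is false.
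\end{abstract}
\maketitle

\section{Introduction}

The Kazdan--Warner problem \cite{KW} asks which functions are curvatures of metrics in a given conformal class. On a manifold with boundary one prescribes an interior and a boundary curvature together, and the ball is a delicate case because its conformal group is not compact.

On the disk, blowing-up solutions of bounded area and length are described in \cite{JLMR}. Existence is proved in \cite{R} for nonnegative curvatures, and in \cite{LRR} for negative Gaussian curvature when a certain normal derivative has the same strict sign at all the relevant boundary points. In higher dimensions, perturbative results are known for zero scalar curvature \cite{CXY} and for positive scalar curvature \cite{ALM,BP}.

For negative interior curvature, Battaglia, Cruz-Bl\'azquez and Pistoia \cite{BCP} studied the problems
\begin{equation}\label{p2}\tag{$P^2_\e$}
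\begin{cases}\Delta u=2(1+\e K)e^u&\text{in }\Bd,\\
\de_\nu u+2=2\D(1+\e H)e^{u/2}&\text{on }\Su,\end{cases}
\end{equation}
and, for $n\ge3$ and $u>0$,
\begin{equation}\label{pn}\tag{$P^n_\e$}
\begin{cases}\frac{4(n-1)}{n-2}\Delta u=(1+\e K)u^{\frac{n+2}{n-2}}&\text{in }\Bn,\\
\frac2{n-2}\de_\nu u+u=\frac{\D}{\sqrt{n(n-1)}}(1+\e H)u^{\frac n{n-2}}&\text{on }\Sn.\end{cases}
\end{equation}
Here $\D>1$, $K\in C^\infty(\overline\Bn)$ and $H\in C^\infty(\Sn)$. We set $\delta=\sqrt{\D^2-1}$.

Their hypotheses concern the first-order energy $\Gamma_\lambda(\xi)$ of the unperturbed solution concentrated at $\xi\in\Sn$ at scale $\lambda$; see \eqref{half}. As $\lambda\to0$ it has an expansion
\begin{equation}\label{exp}
\Gamma_\lambda(\xi)\sim\psi(\xi)-\sum_{j\ge1}g_j(\lambda)\Phi_j(\xi),
\end{equation}
where $g_1,g_2,\dots$ is the sequence
$$\lambda,\ \dots,\ \lambda^{n-2},\ \lambda^{n-1}\log\tfrac1\lambda,\ \lambda^{n-1},\ \lambda^n\log\tfrac1\lambda,\ \lambda^n,\ \dots$$
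We have $\psi=\mathtt aK-\mathtt bH$, where the constants \eqref{ab} are those of \cite{BCP} up to a common positive factor. If $n\ge3$, then $\Phi_1$ is a positive multiple of $\de_\nu K$. If $n=2$, then
\begin{equation}\label{two}
\psi=\frac{2\pi}\delta\big((\D-\delta)K-2\D H\big),\quad\Phi_1=0,\quad
\Phi_2=4\pi\big((\D-\delta)\de_\nu K-2\D(-\Delta)^{\frac12}H\big).
\end{equation}
The last bracket is called $\Phi_1$ in \cite[Theorem 1.1]{BCP}; the shift is harmless, since only the first nonzero coefficient matters. We say that $\xi$ has \emph{finite order} if some $\Phi_j(\xi)$ is nonzero, and we call $m=m(\xi)$ the least such $j$.

\begin{theorem}\label{main}
Let $n\ge2$ and $\D>1$. Assume one of the following:
\begin{enumerate}
\item some global maximum point $\xi$ of $\psi$ has finite order and $\Phi_m(\xi)<0$;
\item some global minimum point $\xi$ of $\psi$ has finite order and $\Phi_m(\xi)>0$;
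\item $\psi$ is Morse, its critical points have finite order, their Morse indices satisfy
\begin{equation}\label{count}
\sum_{\{\xi:\,\nabla\psi(\xi)=0,\ \Phi_m(\xi)<0\}}(-1)^{\ind_\xi\psi}\ne1,
\end{equation}
and at each of them
\begin{equation}\label{star}\tag{$*$}
\nabla\Phi_j(\xi)=0\quad\text{for every $j$ such that }g_j^2\ne o(g_m).
\end{equation}
\end{enumerate}
Then \eqref{pn} has a smooth solution for all sufficiently small $|\e|$.
\end{theorem}

This is \cite[Theorems 1.1 and 1.2]{BCP}, with three differences.

First, we do not assume $\D\ne2/\sqrt3$ when $n=2$, which answers a question raised there, and one extremum point suffices in (1) and (2).

Second, the closed formulas for $\Phi_j$ in \cite[Definition 2.1]{BCP} contain misprints; for instance, one term coming from the boundary integral has $K$ in place of $H$. We define the $\Phi_j$ by their role as coefficients of the expansion \cite[Proposition 3.4]{BCP}, and compute all of them in Appendix \ref{appA}. See also Remark \ref{path}.

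Third, \eqref{star} is absent from \cite{BCP}. It holds automatically when $\lambda^2=o(g_m)$, that is, for $m=1$, for $n=2$ and $m\le3$, and for $n=3$ and $m=2$. In general it cannot be omitted.

\begin{theorem}\label{counter}
Let $n=2$ and $\D>1$. There are smooth $K,H$ that satisfy all of (3) except \eqref{star}, and for which \eqref{p2} has no solution when $|\e|>0$ is small.
\end{theorem}

The reason is that the critical points of $\Gamma_\lambda$ move with $\lambda$. This can change the critical values by a term of order $\lambda^2$, which the index computation in \cite[Proposition 5.1]{BCP} leaves out. Proposition \ref{crit} below takes this term into account and gives a criterion that does not need \eqref{star}. The same term is present for $n\ge3$; in those dimensions we neither prove nor disprove the uncorrected statement when \eqref{star} fails.

The simplification comes from taking the reciprocal of the conformal factor as the unknown. In every dimension the equation becomes quadratic, the boundary condition becomes linear, and the unperturbed solutions become polynomials. Nondegeneracy then follows from one integration by parts, and the reduction is the implicit function theorem with one fixed linear constraint. We need no critical Sobolev or Moser--Trudinger inequality, no classification theorem and no error estimates.

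Several ingredients are classical. The reduction scheme is that of \cite{AB,ALM,BCP}, and degree arguments for such problems appear in \cite{CXY}. The choice of unknown and the identity in Lemma \ref{nondeg} come from the uniqueness argument of Obata \cite{O} and Escobar \cite{E}, which we linearize. Nondegeneracy itself is known by spectral methods \cite{JLMR,CPV,AW}. Appendix \ref{appA} uses a standard device for singular expansions; see \cite{BS}.

Section \ref{prelim} introduces the new unknown and Section \ref{energy} the energy. Section \ref{linear} contains the reduction, and Section \ref{critical} proves Theorem \ref{main}. The expansion \eqref{exp} is established in Appendix \ref{appA}. Appendix \ref{appB} proves Theorem \ref{counter} and is not used in the proof of Theorem \ref{main}.

\section{Notation and Preliminaries}\label{prelim}

We write $a\lesssim b$ for $a\le Cb$ with a uniform constant $C$. We fix $\alpha\in(0,1)$ and set $q(x)=\frac12(1+|x|^2)$ and $\omega=\int_\Sn x_1^2$.

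\subsection{Conformal metrics}
For $f>0$, put $u=-2\log f$ if $n=2$, and $u=\big(n(n-1)f^{-2}\big)^{\frac{n-2}4}$ if $n\ge3$. In both cases, substitution turns \eqref{pn} into
\begin{equation}\label{feq}
\begin{cases}
\mathcal A_\e(f):=|\nabla f|^2-\frac2nf\Delta f-(1+\e K)=0&\text{in }\Bn,\\
\mathcal B_\e(f):=f-\de_\nu f-\D(1+\e H)=0&\text{on }\Sn.
\end{cases}
\end{equation}
Positive solutions in $C^{2,\alpha}(\overline\Bn)$ are smooth by Schauder theory.

\subsection{Solutions of the unperturbed problem}
For $f=A+b\cdot x+C|x|^2$ and $\e=0$, system \eqref{feq} reads $|b|^2-4AC=1$ and $A-C=\D$. Hence it is solved by the functions
$$f_p(x)=\frac\D2(1-|x|^2)+p_0\,q(x)-p\cdot x,\qquad p\in\R^n,\quad p_0=\sqrt{|p|^2+\delta^2},$$
which are positive on $\overline\Bn$. Their derivatives $Z_i=\de_{p_i}f_p=\frac{p_i}{p_0}q-x_i$ satisfy
\begin{equation}\label{Z}
\int_\Sn Z_i\,x_j=-\omega\,\delta_{ij}.
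\end{equation}

For $p\neq0$, write $p=t(\lambda)\xi$, where $\xi\in\Sn$, $0<\lambda<1/\delta$ and $t(\lambda)=\frac12(\lambda^{-1}-\delta^2\lambda)$. Then $t'<0$ and $p_0=\frac12(\lambda^{-1}+\delta^2\lambda)$. The conformal map
$$\inv:\R^n_+\to\Bn,\qquad\inv(y)=\varrho(y)\Big(\bar y,\frac{1-|y|^2}2\Big),\qquad\varrho(y)=\frac2{|\bar y|^2+(y_n+1)^2},$$
where $y=(\bar y,y_n)$, stretches lengths by $\varrho$. Choose $R\in SO(n)$ with $Re_n=\xi$. At $x=R\inv(y)$ we have $1-|x|^2=2\varrho y_n$ and $1+|x|^2=\varrho(1+|y|^2)$, so
\begin{equation}\label{bubble}
f_p(R\inv(y))=\varrho(y)\,\frac\lambda2\,Q\Big(\frac y\lambda\Big),\qquad Q(y):=|y|^2+2\D y_n+\delta^2.
\end{equation}

\section{Properties of the Energy Functional}\label{energy}

Let $G$ be a primitive of $-s^{1-n}$ on $(0,\infty)$. On positive functions in $C^{2,\alpha}(\overline\Bn)$ define the smooth functional
$$J_\e(f)=\int_\Bn f^{-n}\big(|\nabla f|^2+1+\e K\big)+2\int_\Sn\Big(G(f)-\frac\D{n-1}(1+\e H)f^{1-n}\Big).$$
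Integration by parts gives
\begin{equation}\label{dJ}
J_\e'(f)w=n\int_\Bn f^{-n-1}\mathcal A_\e(f)\,w-2\int_\Sn f^{-n}\mathcal B_\e(f)\,w.
\end{equation}
We set
$$\Gamma(p):=\de_\e J_\e(f_p)=\int_\Bn Kf_p^{-n}-\frac{2\D}{n-1}\int_\Sn Hf_p^{1-n},\qquad\Gamma_\lambda(\xi):=\Gamma(t(\lambda)\xi).$$
By \eqref{bubble}, with $K_R=K\circ R\circ\inv$ and $H_R=H\circ R\circ\inv$,
\begin{equation}\label{half}
\Gamma_\lambda(\xi)=2^n\int_{\R^n_+}\frac{K_R(\lambda y)}{Q(y)^n}\,dy-\frac{2^n\D}{n-1}\int_{\de\R^n_+}\frac{H_R(\lambda y)}{Q(y)^{n-1}}\,d\bar y.
\end{equation}
This is the function $\Gamma$ of \cite{BCP}, divided by $(n(n-1))^{n/2}$ if $n\ge3$. As $\lambda\to0$ it tends to $\psi=\mathtt aK-\mathtt bH$, where
\begin{equation}\label{ab}
\mathtt a=2^n\int_{\R^n_+}Q^{-n},\qquad\mathtt b=\frac{2^n\D}{n-1}\int_{\de\R^n_+}Q^{1-n}.
\end{equation}
The following more precise statement is proved in Appendix \ref{appA}.

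\begin{proposition}\label{expansion}
There are smooth functions $\Phi_j$ on $\Sn$ such that, for every $m$,
$$\Gamma_\lambda=\psi-\sum_{j\le m}g_j(\lambda)\Phi_j+o(g_m(\lambda))\quad\text{in }C^2(\Sn)\text{ as }\lambda\to0.$$
If $n\ge3$, then $\Phi_1=2^{n+1}\big(\int_{\R^n_+}y_nQ^{-n}\big)\de_\nu K$. If $n=2$, then \eqref{two} holds.
\end{proposition}

\section{The Linear Theory}\label{linear}

We work in the space
$$W=\Big\{v\in C^{2,\alpha}(\overline\Bn):\int_\Sn v\,x=0\Big\},$$
which does not depend on $p$. The linearization of $\mathcal A_0$ at $f=f_p$ is $-\frac2nL$, where
$$Lv=f\Delta v-n\nabla f\cdot\nabla v+v\Delta f.$$

\begin{lemma}\label{nondeg}
If $v\in W$ satisfies $Lv=0$ in $\Bn$ and $\de_\nu v=v$ on $\Sn$, then $v=0$.
\end{lemma}

\begin{proof}
The function $v$ is smooth. Let $T=\nabla^2v-\frac{\Delta v}nI$, so that $\dv T=\frac{n-1}n\nabla\Delta v$. Since $\nabla^2f$ is a constant multiple of $I$,
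$$0=\nabla(Lv)=f\nabla\Delta v-nT\nabla f,\qquad\text{that is,}\qquad\dv(f^{1-n}T)=0.$$
Let $X=q\nabla v-vx$. Its derivative is the sum of $q\nabla^2v$, a multiple of $I$ and an antisymmetric matrix. As $T$ is symmetric and traceless, $\dv(f^{1-n}TX)=qf^{1-n}|T|^2$.

On $\Sn$ we have $X\cdot\nu=\de_\nu v-v=0$. Moreover, $T\tau\cdot\nu=\de_\tau(\de_\nu v-v)=0$ for every tangent vector $\tau$. So $TX\cdot\nu=0$, and the divergence theorem gives $T=0$.

It follows that $\Delta v$ is constant and $v=A+b\cdot x+C|x|^2$. The boundary condition gives $A=C$, and $v\in W$ gives $b=0$. Thus $v=2Aq$. Since $Lq(0)=np_0\ne0$, we get $A=0$.
\end{proof}

\subsection{Rewriting the problem}
We look for $f=f_p+v$, with $v\in W$, and $\mu\in\R^n$ such that
\begin{equation}\label{aux}
\mathcal A_\e(f)=0\ \text{ in }\Bn,\qquad\mathcal B_\e(f)=f^n\,\mu\cdot x\ \text{ on }\Sn.
\end{equation}

\begin{proposition}\label{ift}
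Given $\rho>0$, for $|p|\le\rho$ and $|\e|$ small, \eqref{aux} has a solution $(v,\mu)\in W\times\R^n$ with $f>0$, which depends smoothly on $(\e,p)$ and vanishes at $\e=0$.
\end{proposition}

\begin{proof}
By the implicit function theorem and compactness of $\{|p|\le\rho\}$, it suffices to invert, for each $p$, the linearization
$$W\times\R^n\to C^{0,\alpha}(\overline\Bn)\times C^{1,\alpha}(\Sn),\qquad
(v,\mu)\mapsto\big(-\tfrac2nLv,\ v-\de_\nu v-f_p^n\,\mu\cdot x\big).$$
The map $v\mapsto(\Delta v,\de_\nu v+v)$ is an isomorphism from $C^{2,\alpha}$ onto this target \cite[Theorem 6.31]{GT}. Lower-order terms are compact and $W$ has codimension $n$, so the linearization is Fredholm of index zero.

Let $(v,\mu)$ be in its kernel. Differentiating $J_0'(f_p)=0$ in $p$ gives $J_0''(f_p)[Z_i,\cdot]=0$. By symmetry of $J_0''$, \eqref{dJ} and \eqref{Z},
$$0=J_0''(f_p)[v,Z_i]=-2\int_\Sn(\mu\cdot x)Z_i=2\omega\mu_i.$$
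So $\mu=0$, and $v=0$ by Lemma \ref{nondeg}.
\end{proof}

\subsection{The reduced energy}
With $v$ as above, let $\widetilde J_\e(p)=J_\e(f_p+v)$.

\begin{proposition}\label{reduced}
If $p$ is a critical point of $\widetilde J_\e$, then $f_p+v$ solves \eqref{feq}. Moreover, $\widetilde J_0$ is constant and $(\widetilde J_\e-\widetilde J_0)/\e\to\Gamma$ in $C^1(\{|p|\le\rho\})$ as $\e\to0$.
\end{proposition}

\begin{proof}
Since $\de_{p_i}v\in W$, formulas \eqref{dJ}, \eqref{aux} and \eqref{Z} give
$$\de_{p_i}\widetilde J_\e=-2\int_\Sn(\mu\cdot x)(Z_i+\de_{p_i}v)=2\omega\mu_i.$$
This proves the first claim and shows that $\widetilde J_0$ is constant. Finally, $\widetilde J$ is smooth in $(\e,p)$, and $\de_\e\widetilde J_\e|_{\e=0}=\Gamma$ because $J_0'(f_p)=0$.
\end{proof}

\section{Existence of critical points of $\Gamma$}\label{critical}

Recall that $\Gamma_\lambda\to\psi$ in $C^2(\Sn)$. Suppose that $\psi$ is Morse, and fix small disjoint closed neighbourhoods $U_\xi$ of its critical points. For $\lambda$ below some $\lambda_0$, the function $\Gamma_\lambda$ has exactly one critical point $\xi_\lambda$ in each $U_\xi$ and no others. This point is nondegenerate, has the same index as $\xi$, depends smoothly on $\lambda$ and tends to $\xi$.

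\begin{proposition}\label{crit}
Assume one of the following:
\begin{enumerate}
\item $\sup\Gamma>\max\psi$;
\item $\inf\Gamma<\min\psi$;
\item $\psi$ is Morse; for each critical point $\xi$, the difference $\Gamma_\lambda(\xi_\lambda)-\psi(\xi)$ has a fixed sign $\sigma(\xi)=\pm1$ for small $\lambda$; and
$$\sum_{\{\xi:\,\sigma(\xi)=1\}}(-1)^{\ind_\xi\psi}\ne1.$$
\end{enumerate}
Then there is $\rho>0$ such that every function close enough to $\Gamma$ in $C^1(\{|p|\le\rho\})$ has a critical point.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{reduced}, it suffices to check one of these three conditions. At a point $\xi$ of finite order, Proposition \ref{expansion} gives
\begin{equation}\label{first}
\Gamma_\lambda(\xi)-\psi(\xi)=-g_m(\lambda)\big(\Phi_m(\xi)+o(1)\big).
\end{equation}
This settles cases (1) and (2).

In case (3), nondegeneracy gives $|\xi_\lambda-\xi|\lesssim|\nabla\Gamma_\lambda(\xi)|$. Taylor's formula at $\xi_\lambda$ then yields
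$$|\Gamma_\lambda(\xi_\lambda)-\Gamma_\lambda(\xi)|\lesssim|\nabla\Gamma_\lambda(\xi)|^2.$$
The right-hand side is $o(g_m)$ by Proposition \ref{expansion} and \eqref{star}. So, by \eqref{first}, $\sigma(\xi)$ is the sign of $-\Phi_m(\xi)$, and \eqref{count} is the required inequality.
\end{proof}

For Proposition \ref{crit} we use Morse's index formula \cite{M}. Let $V$ be a continuous vector field on $\overline\Bn$, with no zeros on $\Sn$, whose tangential part $V^\top$ on $\Sn$ has finitely many zeros. Then
\begin{equation}\label{morse}
\deg(V,\Bn,0)=1-\sum_{\{\eta:\,V^\top(\eta)=0,\ V(\eta)\cdot\eta<0\}}\operatorname{index}_\eta V^\top.
\end{equation}

\begin{proof}[Proof of Proposition \ref{crit}]
In case (1), for large $\rho$ the maximum of $\Gamma$ on $\{|p|\le\rho\}$ is strictly larger than its maximum on $\{|p|=\rho\}$. Any uniformly close function has the same property, hence an interior maximum. Case (2) is symmetric.

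In case (3), let $c_\xi(\lambda)=\Gamma_\lambda(\xi_\lambda)$, so that $c_\xi(0^+)=\psi(\xi)$. By the mean value theorem there is $\lambda_\xi<\lambda_0$ at which $c_\xi'(\lambda)=(\de_\lambda\Gamma_\lambda)(\xi_\lambda)$ has the sign $\sigma(\xi)$. Choose a smooth function $\ell:\Sn\to(0,\lambda_0)$ equal to $\lambda_\xi$ on each $U_\xi$. Set $r=t\circ\ell$ and
$$\Omega=\{s\eta:\ \eta\in\Sn,\ 0\le s<r(\eta)\},\qquad V(s\eta)=\nabla\Gamma\big(s\,r(\eta)\eta\big)\quad(0\le s\le1).$$
On $\Sn$ we have $V^\top(\eta)=r(\eta)^{-1}(\nabla\Gamma_\lambda)(\eta)$ with $\lambda=\ell(\eta)$. This field vanishes exactly at the points $\xi_{\lambda_\xi}$, where its index is $(-1)^{\ind_\xi\psi}$. At such a point $V\cdot\eta=c_\xi'(\lambda_\xi)/t'(\lambda_\xi)$, which has the sign $-\sigma(\xi)$. By \eqref{morse},
$$\deg(\nabla\Gamma,\Omega,0)=\deg(V,\Bn,0)=1-\sum_{\{\xi:\,\sigma(\xi)=1\}}(-1)^{\ind_\xi\psi}\ne0.$$
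This degree is unchanged by small $C^1$ perturbations of $\Gamma$.
\end{proof}

\begin{remark}\label{path}
We approach $\xi$ along a ray, but the proof works if \eqref{first} is known with $\Gamma_\lambda(\eta_\lambda)$ in place of $\Gamma_\lambda(\xi)$, for any $\eta_\lambda\to\xi$. Cases (1) and (2) are unchanged, and case (3) requires $|\nabla\Gamma_\lambda(\eta_\lambda)|^2=o(g_m)$. This covers the vertical lines of a fixed half-space chart, used in \cite{BCP}. For these lines $\eta_\lambda-\xi=O(\lambda^2)$, so the requirement is again automatic when $\lambda^2=o(g_m)$.
\end{remark}

\appendix

\section{Proof of Proposition \ref{expansion}}\label{appA}

Both integrals in \eqref{half} have the form $\int_Cu(\lambda y)k(y)$. Here $C$ is $\R^n_+$ or $\de\R^n_+$, $d=\dim C$, $k=Q^{-d}$, and $u$ is bounded together with all its derivatives.

Let $u_j$ be the term of degree $j$ in the Taylor series of $u$ at $0$. Let $k_j$ be the term homogeneous of degree $-d-j$ in the expansion of $k$ at infinity; thus $k_j=0$ for $j<d$. Write $\fp\int_C$ for the constant term in the expansion of $\int_{C\cap\{s<|y|<1/s\}}$ in powers of $s$ and $\log s$, as $s\to0$. We claim that, for every $N$,
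\begin{equation}\label{sal}
\int_Cu(\lambda y)k(y)=\sum_{j=0}^N\lambda^j\Big(\fp\!\int_C(u_jk+uk_j)+\log\frac1\lambda\int_{C\cap\{|y|=1\}}u_jk_j\Big)+O\Big(\lambda^{N+1}\log\frac1\lambda\Big).
\end{equation}

Put $P=\sum_{j\le N}u_j$ and $S=\sum_{j\le N}k_j$. Then
$$|u-P|(y)\lesssim\min\{|y|^{N+1},|y|^N\},\qquad|k-S|(y)\lesssim\min\{|y|^{-d-N},|y|^{-d-N-1}\}.$$
Splitting the domain at $|y|=1$ and $|y|=1/\lambda$, we find
$$\int_C(u-P)(\lambda y)\,(k-S)(y)=O\Big(\lambda^{N+1}\log\frac1\lambda\Big).$$
Now multiply out the integrand and take finite parts term by term. By homogeneity, $u_i(\lambda y)k_j(y)$ contributes $0$ and $u_j(\lambda y)k(y)$ contributes $\lambda^j\fp\int_Cu_jk$. For the remaining terms, rescaling moves the inner cutoff from $s$ to $\lambda s$, which gives
$$\fp\!\int_Cu(\lambda y)k_j(y)=\lambda^j\Big(\fp\!\int_Cuk_j+\log\frac1\lambda\int_{C\cap\{|y|=1\}}u_jk_j\Big).$$
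This proves \eqref{sal}.

Inserting \eqref{sal} in \eqref{half} gives the expansion and a closed formula for each $\Phi_j$. The coefficients and the remainder in \eqref{sal} are linear in $u$ and controlled by $\|u\|_{C^{N+1}}$. Since $K_R$ and $H_R$ depend smoothly on $R\in SO(n)$ in this norm, the $\Phi_j$ are smooth and the expansion holds in $C^2(\Sn)$.

It remains to compute the terms with $j=1$. We have $\inv(y)=e_n+2(\bar y,-y_n)+O(|y|^2)$, and terms odd in $\bar y$ integrate to zero. So there is no logarithmic term, and the interior integral contributes $-2^{n+1}\lambda\,\de_\nu K(\xi)\int_{\R^n_+}y_nQ^{-n}$ to $\Gamma_\lambda(\xi)$. The boundary integral contributes only if $d=1$, that is $n=2$, through
$$\fp\!\int_\R\frac{H_R(y)}{y^2}\,dy=-\pi(-\Delta)^{\frac12}H_R(0)=-2\pi(-\Delta)^{\frac12}H(\xi).$$
For $n=2$, formula \eqref{two} now follows from
$$\int_{\R^2_+}Q^{-2}=\frac{\pi(\D-\delta)}{2\delta},\qquad\int_{\R^2_+}y_2Q^{-2}=\frac\pi2(\D-\delta),\qquad\int_{\de\R^2_+}Q^{-1}=\frac\pi\delta.$$

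\section{Proof of Theorem \ref{counter}}\label{appB}

Identify $\R^2$ with $\mathbb C$. Fix a smooth $\chi\not\equiv0$ with $0\le\chi\le1$, supported in $\{|z|\le\frac12\}$, and set
$$F(z)=-ie^{i\beta}(1-z)^2,\qquad H=-\re F,\qquad K=-\kappa\chi.$$
We first take $\kappa>0$ small, depending only on $\D$ as required in Step 3, and then $\beta>0$ small.

\medskip\noindent\emph{Step 1: condition \eqref{count} holds.}
On $\Su$, the function $\delta/f_p$ is $2\pi$ times the Poisson kernel at $r\xi$, where $r=\frac{1-\delta\lambda}{1+\delta\lambda}$. Also, $4\lambda f_p\to|z-\xi|^2$ as $\lambda\to0$. Hence
$$\Gamma_\lambda(\xi)=\frac{4\pi\D}\delta\re F(r\xi)+16\lambda^2\int_\Bd\frac K{|z-\xi|^4}+o(\lambda^2).$$
At $z=e^{i\theta}$, with $0\le\theta<2\pi$,
$$\de_\theta\re F=-4\sin\tfrac\theta2\,\sin\big(\tfrac{3\theta}2+\beta\big),\qquad
\de_\nu\re F=4\sin\tfrac\theta2\,\cos\big(\tfrac{3\theta}2+\beta\big).$$
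So $\psi$ is Morse and has four critical points. The points $\theta=\frac23(j\pi-\beta)$ are minima with $\Phi_2<0$ for $j=1,3$, and a maximum with $\Phi_2>0$ for $j=2$. The fourth is the maximum $\xi=1$, where
$$\Gamma_\lambda(1)-\psi(1)=16\lambda^2\Big(\pi\D\delta\sin\beta+\int_\Bd\frac K{|z-1|^4}\Big)+o(\lambda^2).$$
For small $\beta$ this means $m=4$ and $\Phi_4(1)>0$. The formulas printed in \cite{BCP} give the same signs. The sum in \eqref{count} therefore equals $2$.

\medskip\noindent\emph{Step 2: solutions are close to unperturbed ones.}
Suppose that \eqref{p2} has solutions $u$ along a sequence $0\ne\e\to0$. Let $A$ and $\Lambda$ be the area and boundary length of $e^u|dz|^2$. The Gauss--Bonnet formula gives $(\D+o(1))\Lambda=2\pi+(1+o(1))A$. Bol's inequality states that $\Lambda^2\ge4\pi A+cA^2$ on a disk of curvature at most $-c$; see \cite{T}. It gives $A\le(1+o(1))\Lambda$. Since $\D>1$, both $A$ and $\Lambda$ are bounded.

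For $a\in\Bd$, let $\phi_a(z)=\frac{z+a}{1+\bar az}$ and $u_a=u\circ\phi_a+2\log|\phi_a'|$. We use two results from \cite{JLMR}, specialized to our setting.
\begin{itemize}
\item By Theorem 1.1(ii) there, if $A$ and $\Lambda$ are bounded and $\sup u\to\infty$, then along a subsequence $u_a\to-2\log f_0$ uniformly, for suitable $a=a(\e)$.
\item By Lemma 2.1 there, every solution $u$ of $(P^2_0)$ satisfies $u_a=-2\log f_0$ for some $a$.
\end{itemize}
If $\sup u$ stays bounded, elliptic estimates and Gauss--Bonnet give a subsequence converging to a solution of $(P^2_0)$. So in either case we may assume that $u_a\to-2\log f_0$ uniformly.

The maps $b\mapsto\int_\Su\phi_{-b}\,e^{u_a/2}$ converge locally uniformly to $-2\pi b/\delta$, so they have zeros $b\to0$. After composing with $\phi_b$ and a rotation, we may also assume that $\int_\Su z\,e^{u_a/2}=0$.

\medskip\noindent\emph{Step 3: a contradiction.}
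Let $s=1-|a|^2$, and note that $s\le2|1-a|$. Put
$$E=F\circ\phi_a-F(a),\qquad h=-\re E,\qquad k=K\circ\phi_a,\qquad M=\|h\|_{H^{-1/2}(\Su)}+\|k\|_{L^2(\Bd)}.$$
The support of $k$ has area at most $4\pi s^2$. From $|\phi_a-a|^2\le s|\phi_a'|$ we get $|E|^2\lesssim s^2|\phi_a'|^2+s|1-a|^2|\phi_a'|$. Fourier series give $\|h\|_{H^{-1/2}}\lesssim\|E\|_{L^2(\Bd)}$, and $\int_\Bd|\phi_a'|^2=\pi$. Therefore
\begin{equation}\label{data}
M^2\lesssim s|1-a|,\qquad\int_\Bd|k|\le8\pi\kappa\,s|1-a|,\qquad\Big|\int_\Su hz\Big|=\pi|E'(0)|=2\pi s|1-a|.
\end{equation}

Let $f_*$ be the radial function $f_0$ with $\D$ replaced by $\D_*=\D(1-\e\re F(a))$. Then $v=u_a+2\log f_*$ tends to $0$ uniformly, and $|\int_\Su vz|\lesssim\int_\Su v^2$ by the normalization in Step 2. The equation for $u_a$ gives, for every $\varphi\in H^1(\Bd)$,
\begin{multline}\label{weak}
\int_\Bd\Big(\nabla v\cdot\nabla\varphi+\frac{2v\varphi}{f_*^2}\Big)-\D_*\int_\Su\frac{v\varphi}{f_*}\\
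=2\e\Big(\D\int_\Su\frac{he^{v/2}\varphi}{f_*}-\int_\Bd\frac{ke^v\varphi}{f_*^2}\Big)+O\Big(\int_\Bd v^2|\varphi|+\int_\Su v^2|\varphi|\Big).
\end{multline}
By Lemma \ref{nondeg} and \eqref{Z}, the kernel of the bilinear form on the left is spanned by $x_1/f_*$ and $x_2/f_*$. Since $h$ and $k$ are uniformly bounded, the right-hand side is at most $\big(C|\e|M+o(1)\|v\|_{H^1}\big)\|\varphi\|_{H^1}$ in absolute value. The Fredholm alternative, applied uniformly for $\D_*$ near $\D$, yields $\|v\|_{H^1}\lesssim|\e|M$.

Now take $\varphi=x_i/f_*$ in \eqref{weak}, so that the left-hand side vanishes. Since $e^{v/2}-1$ and $e^v-1$ have $H^1$ norm $O(|\e|M)$, dividing by $\e$ gives
$$\Big|\D\int_\Su\frac{hz}{f_*^2}-\int_\Bd\frac{kz}{f_*^3}\Big|\lesssim|\e|M^2\lesssim|\e|\,s|1-a|.$$
The function $f_*$ is constant on $\Su$, and is bounded above and below by positive constants depending only on $\D$. So, for small $\kappa$, \eqref{data} bounds the left-hand side from below by $c\,s|1-a|$ with $c>0$ fixed. This is impossible as $\e\to0$. \qed

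\end{document}
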